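# Approximation of Output Statistics Using Arbitrary Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a general random source can drive a general channel so as to imitate the channel's output under a prescribed input, or under every input. The second question was raised by Visweswariah, Kulkarni and Verdú, and it is the problem that Altuğ and Wagner leave open. We answer it with a separation theorem: up to an additive constant in entropy, extracting uniform randomness and then applying a resolvability code is optimal for every source and every channel. The theorem follows from two-sided error bounds, both of which are attained. For finite input alphabets we also obtain a formula for the resolvability at every error level. For a prescribed input, separation fails, and we give a formula for the optimal error that is exact up to a constant shift of the entropy spectrum.

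## I. Introduction

A simulation of a noisy system needs a random input, which must be made from whatever randomness is available. Following [1], we call the available source the *coin*. A deterministic map turns the coin into a channel input, and the resulting output should be close in variational distance to the output produced by the true input.

Two special cases are well understood. In the first, the channel is noiseless. This is source simulation, for which Altuğ and Wagner [1] proved nearly matching conditions that compare the entropy spectra of the coin and the target. Earlier work on this case is described in [2].

In the second, the coin is uniform. This is the resolvability problem of Han and Verdú [3]. For finite input alphabets and vanishing error, the rate needed for the worst input is the largest sup-information rate [3], [4]. For positive error, the general bounds of [4] do not meet, although sharp results exist for memoryless channels [5]. Yagi [6] treats a fixed input.

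Visweswariah, Kulkarni and Verdú [7] allowed both the coin and the channel to be general. A natural scheme first extracts uniform bits [8] and then runs a resolvability code. The question is whether a joint design can do better. Their direct and converse results leave a gap in general, and their stronger converse covers only full-rank discrete memoryless channels (DMCs). Altuğ and Wagner single out this problem as open. It differs from channel simulation across a communication link, which has seen much recent progress [9], [10].

The contributions of this paper are the following.

- We prove separation for every coin and every channel when all inputs must be served. There is no assumption on the alphabets and no $1/n$ normalization.
- We bound the optimal error from both sides in terms of separate properties of the coin and the channel. Neither bound can be improved.
- For finite input alphabets, we evaluate the channel's side of the condition at every error level, for both classical and classical-quantum channels. For every DMC with positive dispersion, this gives a single condition that is both necessary and sufficient.
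- For a prescribed input, we give a formula for the optimal error. For a full-rank DMC and an arbitrary input, it reduces to the comparison of [1], with the information spectrum in place of the target's entropy spectrum.

As in [1], our general necessary and sufficient conditions differ by a bounded shift of the spectrum. Example 3 shows that neither condition can replace the other.

Section II states the results and gives examples. Section III treats a given input, Section IV treats all inputs, and Section V concludes.

## II. Notation, Definitions and Statement of the Results, Examples

### A. Notation

Logarithms are natural, and alphabets are countable unless stated otherwise. We use
$$d(P,Q)=\tfrac12\sum_y|P(y)-Q(y)|=\sum_y\big(P(y)-Q(y)\big)^+,$$
which is half the distance in [1].

For a channel $W$ from $\mathcal X$ to $\mathcal Y$, we write $W_x=W(\cdot|x)$. The output distribution under input $P$ is $PW$, and the information density is $i(x;y)=\log\frac{W(y|x)}{PW(y)}$. A *test* is a function $T:\mathcal Y\to[0,1]$, and $Q(T)=\sum_yQ(y)T(y)$.

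General sources and channels are arbitrary sequences $\mathbf Z=\{Z_n\}$ and $\mathbf W=\{W_n\}$. The index $n$ is dropped in statements about a single $n$.

### B. Definitions and Statement of the Results

**Definition 2.1** ([1]). Let $h(z)=\log(1/P_Z(z))$. List the outcomes of the coin $Z$ from most to least probable, and assign them consecutive half-open subintervals of $[0,1)$ of lengths $P_Z(z)$. The *spectrum* of $Z$ is $c(\delta)=h(z)$, where $z$ is the outcome whose interval contains $\delta$.

The function $c$ is nondecreasing. If $U$ is uniform on $[0,1)$, then $c(U)$ has the law of $h(Z)$.

**Definition 2.2.** With $\phi$ ranging over deterministic maps into $\mathcal X$, let
$$\mathcal E(Q)=\inf_\phi d\big(Q,P_{\phi(Z)}W\big),\qquad \mathcal E^*=\sup_P\mathcal E(PW).$$
The coin $\mathbf Z$ *approximates the output of* $\mathbf X$ if $\mathcal E_n(P_{X_n}W_n)\to0$. It is *universal* for $\mathbf W$ if this holds for every $\mathbf X$, or equivalently if $\mathcal E^*_n\to0$.

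**Definition 2.3.** The *resolvability profile* of $W$ is
$$\rho(r)=\sup_P\ \inf_{1\le M\le e^r}\ \inf_{x_1,\dots,x_M}d\Big(PW,\frac1M\sum_{m=1}^MW_{x_m}\Big),\qquad r\ge0,$$
with $\rho(r)=1$ for $r<0$. For $0<\epsilon<1$, let $s(\epsilon)=\inf\{r:\rho(r)\le\epsilon\}$.

Thus $s(\epsilon)$ is the number of uniform nats needed to serve every input within error $\epsilon$.

**1) Approximation for a given input.** For a target distribution $Q$, define
$$g(T,r)=\sup_x\sum_yT(y)\min\{W(y|x),e^rQ(y)\},$$
$$\Delta(\gamma)=\sup_T\Big\{Q(T)-\int_0^1g\big(T,c(\delta)-\gamma\big)\,d\delta\Big\}.$$

**Theorem 2.1.** For every coin, channel and target, and every $\gamma\ge0$,
$$\Delta(0)\le\mathcal E(Q)\le\Delta(\gamma)+\tfrac12e^{-\gamma/2}.\tag{1}$$
Taking $Q_n=P_{X_n}W_n$ gives the following conditions.

*Sufficient Condition:* If $\Delta_n(\gamma)\to0$ for every $\gamma\ge0$, then $\mathbf Z$ approximates the output of $\mathbf X$.

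*Necessary Condition:* If $\mathbf Z$ approximates the output of $\mathbf X$, then $\Delta_n(0)\to0$.

For memoryless channels, the optimization over tests can be removed. Given an input $P$, put
$$\kappa(\gamma)=\sup_r\big\{\Pr[i(X;Y)>r]-\Pr[h(Z)>r+\gamma]\big\}.$$

**Theorem 2.2.** For every DMC $W$ there is a constant $v$ such that, for all $n$, all inputs $P$ on $\mathcal X^n$, all coins and all $\gamma>0$,
$$\mathcal E(PW^n)\le\kappa(\gamma)+vn/\gamma^2+e^{-\gamma/6}.$$
If the rows of $W$ are linearly independent, then also
$$\mathcal E(PW^n)\ge\kappa(-\gamma)-vn/\gamma^2-e^{-\gamma/6}.$$

**2) Approximation for all inputs.** The next theorem is the main result.

**Theorem 2.3 (Separation).** For every coin and channel, every $\gamma>0$ and every $\delta\in(0,1)$,
$$\delta\Big[\rho\big(c(\delta)+\gamma\big)-4e^{-\gamma/2}\Big]\ \le\ \mathcal E^*\ \le\ \int_0^1\rho\big(c(t)-\gamma\big)\,dt+3e^{-\gamma/2}.\tag{2}$$

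*Sufficient Condition:* If $c_n(\delta)-s_n(\epsilon)\to\infty$ for all $\delta,\epsilon\in(0,1)$, then $\mathbf Z$ is universal for $\mathbf W$.

*Necessary Condition:* If $\mathbf Z$ is universal for $\mathbf W$, then for all $\delta,\epsilon\in(0,1)$,
$$\liminf_{n\to\infty}\{c_n(\delta)-s_n(\epsilon)\}\ge-2\log(8/\epsilon).$$

To evaluate the profile, let $\beta(r)=\sup_P\Pr[i(X;Y)>r]$.

**Theorem 2.4.** Suppose $2\le|\mathcal X|<\infty$, and let $\ell=\log\log(1+|\mathcal X|)$. For all real $r$ and all $\gamma>0$,
$$\beta(r+\ell+2\gamma)-2e^{-\gamma/2}\le\rho(r)\le\beta(r-\gamma)+e^{-\gamma/2}.\tag{3}$$

When $\ell_n=o(n)$, taking $\gamma=\sqrt n$ gives the $\epsilon$-resolvability of a general channel for every $\epsilon\in[0,1)$:
$$\inf\{R:\limsup_n\rho_n(nR)\le\epsilon\}=\inf\{R:\limsup_n\beta_n(nR)\le\epsilon\}.$$
The upper bound in (3) is the known soft-covering bound [4]. To our knowledge, the matching lower bound is new for general channels.

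The inf-entropy rate of the coin and the resolvability of the channel are
$$\underline H(\mathbf Z)=\inf_\delta\liminf_n\frac{c_n(\delta)}n,\qquad S(\mathbf W)=\sup_\epsilon\limsup_n\frac{s_n(\epsilon)}n.$$

**Corollary 2.1.** If $\underline H(\mathbf Z)>S(\mathbf W)$, then $\mathbf Z$ is universal. Conversely, universality implies $\underline H(\mathbf Z)\ge S(\mathbf W)$ under either of the following assumptions:

- (a) $c_n(\delta)/n$ converges for arbitrarily small values of $\delta$;
- (b) $s_n(\epsilon)/n$ converges for arbitrarily small values of $\epsilon$.

Every stationary finite-alphabet coin, ergodic or not, satisfies (a), by the Shannon–McMillan–Breiman theorem. Some assumption is needed when rates are compared, because the coin and the channel could both be trivial for even $n$ only. Theorem 2.3 needs none.

**Corollary 2.2.** Let $W$ be any DMC, with capacity $C$. For every coin and every $\eta>0$,
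$$\Pr[h(Z_n)\le n(C-\eta)]-o(1)\le\mathcal E_n^*\le\Pr[h(Z_n)\le n(C+\eta)]+o(1).$$
If some capacity-achieving input has $\operatorname{Var}i(X;Y)>0$, then $\mathbf Z$ is universal **if and only if**
$$\frac{h(Z_n)-nC}{\sqrt n}\to+\infty\quad\text{in probability.}$$

### C. Examples

We ignore the rounding of alphabet sizes to integers.

**Example 1 (separation fails for a given input).** Let $N=e^n$, with $Q(0)=1/2$ and $Q(y)=1/(2N)$ for $1\le y\le N$. This is the output of two systems. The first is a noiseless channel with input $Q$. The second has a uniform input on $\{1,\dots,N\}$, which it erases to $0$ with probability $1/2$.

Their information spectra differ by $\log2$. With a uniform coin of rate $R$, both have limiting error $1/2$ for $0<R<1$ and $0$ for $R>1$.

Now take a coin that is constant with probability $1/2$ and otherwise uniform on $N^2$ further points. It serves the first system exactly. For the second, the test $T=\mathbf 1\{y\ne0\}$ satisfies $g(T,\log2)\le1/N$ and $g(T,r)\le1/2$ for all $r$. Hence (1) gives $\mathcal E(Q)\ge1/4-1/(2N)$.

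**Example 2 (both bounds in (2) are attained).** Fix $0=R_0<R_1<\dots<R_k$ and $1\ge b_1>\dots>b_k>0$. Let $b(R)=b_j$ on $(R_{j-1},R_j)$ and $b(R)=0$ for $R>R_k$. Let the coin be a finite mixture of uniform variables on disjoint alphabets, whose random rate $R_Z>0$ avoids the $R_j$. Consider two channels.

- Channel A has inputs $(j,m)$ with $1\le m\le e^{nR_j}$. It delivers the input with probability $b_j$ and otherwise erases it.
- Channel B has inputs $(m_1,\dots,m_k)$ with $1\le m_j\le e^{n(R_j-R_{j-1})}$. It delivers $(m_1,\dots,m_J)$, where $J\in\{0,\dots,k\}$ is independent of the input and $\Pr[J\ge j]=b_j$.

For both channels, $\beta_n(nR)\to b(R)$ at positive $R$ other than the $R_j$. The upper bound follows by counting outputs, since $i\le-\log PW(Y)$, and the lower bound follows from uniform inputs. By (3), $\rho_n(nR)$ has the same limit. With $\gamma=\sqrt n$ and the best $\delta$, the two sides of (2) therefore tend to
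$$\max_jb_j\Pr[R_Z<R_j]\qquad\text{and}\qquad\mathbb E\,b(R_Z).$$

Channel A attains the first value. Suppose the true input selects branch $j$ with probability $p_j$. Split every component of the coin into groups of proportions $p_j+o(1)$. On group $j$, reproduce the conditional input distribution if $R_Z>R_j$, and otherwise send any letter of branch $j$. The error is at most $\sum_jp_jb_j\Pr[R_Z<R_j]+o(1)$.

Channel B attains the second value. For the uniform input and $T\equiv1$, we have $g(T,r)=\mathbb E\min\{1,e^{r-nR_J}\}$. So (1) gives an error of at least $\Pr[R_J>R_Z]-o(1)=\mathbb E\,b(R_Z)-o(1)$.

**Example 3 (a bounded shift matters).** Let the channel be noiseless on $N$ letters, with $N\to\infty$. Consider two coins, each of which spreads half of its mass evenly over $N^2$ light outcomes.

The first coin has $N$ further outcomes of probability $1/(2N)$. Since $\sum_y\lfloor2NQ(y)\rfloor\ge N$, these can be placed without exceeding any given target $Q$. The light outcomes fill in the remainder with error at most $1/(2N)$, so this coin is universal.

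The second coin has $N/4$ further outcomes of probability $2/N$. Its error for the uniform target is at least $1/4$.

The two spectra differ by at most $\log4$. Both coins satisfy the necessary condition of Theorem 2.3, and neither satisfies the sufficient condition.

## III. Approximation for a Given Input

We use Fan's minimax theorem [11] in the following form. Let $A$ be convex and $B$ compact and convex. If $F(a,b)$ is convex in $a$, and concave and continuous in $b$, then $\inf_a\max_bF=\max_b\inf_aF$.

### A. Given Input: Sufficient Condition

We adapt the variance argument for soft covering [4], [12]. Here each outcome of the coin has its own input distribution and its own truncation level.

**Lemma 3.1.** For a conditional distribution $\pi(x|z)$ and a real number $\gamma$, put
$$A_\pi(y)=\sum_{z,x}\pi(x|z)\min\{P_Z(z)W(y|x),\,e^{-\gamma}Q(y)\}.$$
Then $\mathcal E(Q)\le\sum_y\big(Q(y)-A_\pi(y)\big)^++\tfrac12e^{-\gamma/2}$.

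*Proof.* Draw $\phi(z)\sim\pi(\cdot|z)$ independently for each $z$, and let
$$A_\phi(y)=\sum_z\min\{P_Z(z)W(y|\phi(z)),\,e^{-\gamma}Q(y)\}.$$
This is at most the simulated probability of $y$. Hence the error of $\phi$ is at most
$$\sum_y\big(Q(y)-A_\pi(y)\big)^++\sum_y\big(A_\pi(y)-A_\phi(y)\big)^+.$$
The variable $A_\phi(y)$ has mean $A_\pi(y)$ and is a sum of independent terms in $[0,e^{-\gamma}Q(y)]$. Its variance is therefore at most $e^{-\gamma}Q(y)A_\pi(y)$. By the Cauchy–Schwarz inequality and $\sum_yA_\pi(y)\le1$, the second sum has expectation at most
$$\tfrac12\sum_y\sqrt{e^{-\gamma}Q(y)A_\pi(y)}\le\tfrac12e^{-\gamma/2}.\qquad\blacksquare$$

*Proof of the upper bound in (1).* We have
$$\sum_y\big(Q(y)-A_\pi(y)\big)^+=\max_T\sum_yT(y)\big(Q(y)-A_\pi(y)\big).$$
The last sum is affine in $\pi$ and in $T$. By dominated convergence, it is continuous in $T$ on the compact space $[0,1]^{\mathcal Y}$. We may therefore exchange $\inf_\pi$ and $\max_T$.

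For fixed $T$, the optimization over $\pi$ splits over $z$:
$$\sup_\pi\sum_yT(y)A_\pi(y)=\sum_zP_Z(z)\,g\big(T,h(z)-\gamma\big)=\int_0^1g\big(T,c(\delta)-\gamma\big)\,d\delta.$$
Thus $\inf_\pi\sum_y(Q(y)-A_\pi(y))^+=\Delta(\gamma)$, and Lemma 3.1 applies. $\blacksquare$

### B. Given Input: Necessary Condition

*Proof of the lower bound in (1).* For nonnegative numbers $q,a_z$ and $t\in[0,1]$,
$$\min\Big\{q,\sum_za_z\Big\}=\min\Big\{q,\sum_z\min\{a_z,q\}\Big\}\le(1-t)q+t\sum_z\min\{a_z,q\}.$$
Take $q=Q(y)$, $a_z=P_Z(z)W(y|\phi(z))$ and $t=T(y)$, and sum over $y$. This gives
$$1-d\big(Q,P_{\phi(Z)}W\big)\le1-Q(T)+\sum_zP_Z(z)\,g\big(T,h(z)\big)$$
for every $\phi$ and every $T$. $\blacksquare$

### C. Given Input: Comparison to Source Simulation

**Proposition 3.1.** Let $Q=PW$ and $\gamma>0$.

- (a) If $\mathbb E(i(X;Y)-\mu(X))^2\le V$ for some function $\mu$, then $\mathcal E(Q)\le\kappa(\gamma)+18V/\gamma^2+e^{-\gamma/6}$.
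- (b) If some function $f$ satisfies $\sum_yW(y|x)(\log W(y|x)+f(y))^2\le V$ for every $x$, then $\mathcal E(Q)\ge\kappa(-\gamma)-18V/\gamma^2-e^{-\gamma/3}$.

*Proof.* Put $u=\gamma/3$.

(a) Fix $T$, and define
$$\tau(t)=\sup\Big\{\sum_yT(y)W(y|x)\mathbf 1\{i(x;y)\le\mu(x)+u\}\ :\ P(x)>0,\ \mu(x)+u\le t\Big\},$$
with $\sup\emptyset=0$. Then $\tau$ is nondecreasing with values in $[0,1]$, and $g(T,t)\ge\tau(t)$. Chebyshev's inequality gives $Q(T)\le\mathbb E\,\tau(\mu(X)+u)+V/u^2$.

Writing $\tau$ as an integral of indicators of half-lines, we obtain
$$\mathbb E\,\tau(\mu(X)+u)-\mathbb E\,\tau(h(Z)-u)\le\sup_r\big\{\Pr[\mu(X)+u>r]-\Pr[h(Z)-u>r]\big\}.$$
By Chebyshev's inequality again, the right side is at most $\kappa(3u)+V/u^2$. Hence $\Delta(u)\le\kappa(\gamma)+2V/u^2$, and (1) gives the claim.

(b) Fix $r$, and let $T$ be the indicator of the outputs with $Q(y)>0$ and $-\log Q(y)-f(y)>r-u$. Then $Q(T)\ge\Pr[i(X;Y)>r]-V/u^2$.

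For any $x$, if $T(y)=1$ and $|\log W(y|x)+f(y)|\le u$, then $W(y|x)>e^{r-2u}Q(y)$. Consequently $g(T,t)\le V/u^2+e^{-u}$ for $t\le r-3u$. For larger $t$, use $g\le1$. Now (1) yields
$$\mathcal E(Q)\ge\Pr[i(X;Y)>r]-\Pr[h(Z)>r-\gamma]-2V/u^2-e^{-u}.$$
Take the supremum over $r$. $\blacksquare$

For a noiseless channel, both parts hold with $V=0$. This recovers the comparison of entropy spectra in [1], up to a bounded shift in the necessary condition.

*Proof of Theorem 2.2.* We check (a) with $\mu(x)=\mathbb E[i(X;Y)\mid X=x]$. Given $X$, the variable $\log W^n(Y|X)$ is a sum of independent terms and has variance $O(n)$. It remains to treat $\log Q(Y)$. Related variance bounds appear in [13].

Obtain $Y^{(k)}$ from $Y$ by resampling coordinate $k$ given $X$. The Efron–Stein inequality [14] gives
$$\mathbb E\operatorname{Var}\big(\log Q(Y)\mid X\big)\le\tfrac12\sum_{k=1}^n\mathbb E\big(\log Q(Y)-\log Q(Y^{(k)})\big)^2.$$
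Both $Y$ and $Y^{(k)}$ have law $Q$. Write $y\sim y'$ if the two strings agree outside coordinate $k$. Then
$$\Pr\big[Q(Y^{(k)})\le e^{-t}Q(Y)\big]\le\sum_{y'}\sum_{y\sim y'}e^{-t}Q(y)=|\mathcal Y|e^{-t},$$
and the same holds with $Y$ and $Y^{(k)}$ interchanged. Each summand is thus bounded by a constant that depends only on $|\mathcal Y|$. So (a) holds with $V=O(n)$, uniformly in $P$.

If the rows of $W$ are independent, there is a function $f_1$ with $\sum_yW(y|x)f_1(y)=H(W_x)$ for every letter $x$. Put $f(y^n)=\sum_kf_1(y_k)$. For every input string $x$, the variable $\log W^n(Y|x)+f(Y)$ is a sum of independent, bounded, centered terms. So (b) holds with $V=O(n)$. $\blacksquare$

## IV. Approximation for All Inputs

### A. All Inputs: Sufficient Condition

We use the interval mapping of [1] to turn slices of the coin into nearly uniform indices.

*Proof of the upper bound in (2).* Fix $Q=PW$ and $\eta>0$, and let $k=\lceil e^{\gamma/2}\rceil$. For $0\le j<k$, put $r_j=c(j/k)-\gamma$. Define $\psi:[0,1)\to\mathcal X$ on each slice $[j/k,(j+1)/k)$ as follows.

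- If $r_j\ge0$, choose $M_j\le e^{r_j}$ letters whose average output is within $\rho(r_j)+\eta$ of $Q$. Divide the slice into $M_j$ equal half-open intervals and label them with these letters.
- The slices with $r_j<0$ form an initial segment. Label all of them with one fixed letter.

Let $U$ be uniform on $[0,1)$. By convexity of $d$, and because $\rho(c(t)-\gamma)$ is nonincreasing in $t$,
$$d\big(Q,P_{\psi(U)}W\big)\le\frac1k\sum_j\rho(r_j)+\eta\le\int_0^1\rho\big(c(t)-\gamma\big)\,dt+\frac1k+\eta.$$

Realize $Z$ as the outcome whose interval contains $U$. Let $\phi(z)$ be the value of $\psi$ at the left endpoint of the interval of $z$. Then $\phi(Z)=\psi(U)$ unless the interval of $Z$ contains a jump of $\psi$.

Slice $j$ contains at most $M_j$ jumps if $r_j\ge0$, and none otherwise. Each of these lies in an interval of length at most $e^{-c(j/k)}$. Hence $\Pr[\phi(Z)\ne\psi(U)]\le ke^{-\gamma}$. Finally, $1/k+ke^{-\gamma}\le3e^{-\gamma/2}$, and $\eta$ is arbitrary. $\blacksquare$

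Under the sufficient condition, fix $\delta,\epsilon$ and $\gamma$. For large $n$, we have $\rho_n(c_n(t)-\gamma)\le\epsilon$ whenever $t\ge\delta$. Thus $\limsup_n\mathcal E_n^*\le\delta+\epsilon+3e^{-\gamma/2}$, which can be made arbitrarily small.

### B. All Inputs: Necessary Condition

The difficulty is that the likely outcomes of the coin may carry only a small mass, while the remaining outcomes have unlimited entropy. However, the remaining outcomes produce another output distribution of the same channel, and a universal coin must approximate that distribution too. Repeating this step removes their contribution. The iteration is the one behind Rådström's cancellation lemma for convex sets [15].

*Proof of the lower bound in (2).* Let $\mathcal H=\{z:h(z)\le c(\delta)\}$ and $\lambda=P_Z(\mathcal H)$. Then
$$\lambda>\delta,\qquad|\mathcal H|\le\lambda e^{c(\delta)}.$$
Let $\mathcal K$ be the set of all output distributions, and let $\|\cdot\|$ be half the $\ell_1$ norm. Fix $\theta>\mathcal E^*$ and $Q_0\in\mathcal K$.

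Given $Q_j\in\mathcal K$, choose a map that approximates it within $\theta$. Split the simulated output according to whether $Z\in\mathcal H$. This gives
$$Q_j=\lambda H_j+(1-\lambda)Q_{j+1}+D_j,\qquad\|D_j\|\le\theta,\tag{4}$$
where $H_j$ is a mixture of at most $|\mathcal H|$ rows of $W$, and $Q_{j+1}\in\mathcal K$. If $\lambda=1$, choose $Q_{j+1}$ arbitrarily.

Apply (4) for $j=0,\dots,k-1$, where $k=\lceil\gamma/\lambda\rceil$. Substituting each equation into the preceding one gives
$$Q_0=\sum_{j<k}\lambda(1-\lambda)^jH_j+(1-\lambda)^kQ_k+\sum_{j<k}(1-\lambda)^jD_j.$$
Define
$$\bar Q=\sum_{j<k}\lambda(1-\lambda)^jH_j+(1-\lambda)^kH_0.$$
Then
$$d(Q_0,\bar Q)\le\theta/\lambda+(1-\lambda)^k\le\theta/\delta+e^{-\gamma}.$$
Moreover, $\bar Q$ is a mixture of at most $k|\mathcal H|\le(\gamma+1)e^{c(\delta)}$ rows.

Let $M=\lfloor e^{c(\delta)+\gamma}\rfloor$. Round the mixture weights down to multiples of $1/M$, and give the leftover mass to any one row. This moves $\bar Q$ by at most $k|\mathcal H|/M\le2(\gamma+1)e^{-\gamma}$, and the result is an average of $M$ rows. Since $Q_0$ was arbitrary,
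$$\rho\big(c(\delta)+\gamma\big)\le\theta/\delta+(2\gamma+3)e^{-\gamma}\le\theta/\delta+4e^{-\gamma/2}.$$
Let $\theta$ decrease to $\mathcal E^*$. $\blacksquare$

If $\mathcal E_n^*\to0$, take $\gamma=2\log(8/\epsilon)$. For large $n$, (2) gives $\rho_n(c_n(\delta)+\gamma)\le\epsilon$, and hence $s_n(\epsilon)\le c_n(\delta)+\gamma$. This completes the proof of Theorem 2.3.

**Remark 4.1.** Both proofs use only that $\mathcal K$ has diameter at most one in a normed space and is closed under countable mixtures. Theorem 2.3 therefore also holds for arbitrary measurable channel alphabets and for quantum outputs under trace distance.

### C. All Inputs: Evaluation of the Resolvability Profile

*Proof of Theorem 2.4.* For $r<0$, both bounds are immediate, since $\rho(r)=\beta(r-\gamma)=1$. Let $r\ge0$, and fix an input $P$.

For the upper bound, apply Lemma 3.1 to $Q=PW$ and a uniform coin on $M=\lfloor e^r\rfloor$ points, with $\pi(\cdot|z)=P$. In place of $\gamma$, use $\gamma+\log M-r$, which is at least $\gamma-\log2$. Then
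$$A_\pi(y)=\sum_xP(x)\min\{W(y|x),e^{r-\gamma}Q(y)\},$$
and the error is at most $\Pr[i(X;Y)>r-\gamma]+e^{-\gamma/2}$.

For the lower bound, let $\mathcal L$ be the set of averages of at most $e^r$ rows of $W$. Then
$$|\mathcal L|\le(1+|\mathcal X|)^{e^r}=\exp(e^{r+\ell}).$$
Counting these averages is the standard device of [3]. We show that a random target is far from all of them.

Put $L=\lfloor e^{r+\ell+\gamma}\rfloor$. Draw $X_1,\dots,X_L$ independently from $P$, and let $\hat Q=\frac1L\sum_kW_{X_k}$. For fixed $Q'\in\mathcal L$, define
$$\xi(x)=\sum_y\big(W(y|x)-LQ'(y)\big)^+\in[0,1].$$
For nonnegative $a_k$ and $b$, we have $(\sum_ka_k-b)^+\ge\sum_k(a_k-b)^+$. Therefore
$$d(\hat Q,Q')\ge\frac1L\sum_{k=1}^L\xi(X_k).\tag{5}$$

Let $B=\{(x,y):i(x;y)>\log L+\gamma\}$. For each $y$, Markov's inequality gives $\sum_xP(x)\mathbf 1_B(x,y)\le e^{-\gamma}/L$. It follows that
$$\mathbb E\,\xi(X_1)\ge\sum_{(x,y)\in B}P(x)\big(W(y|x)-LQ'(y)\big)\ge\Pr[i(X;Y)>r+\ell+2\gamma]-e^{-\gamma}.$$

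By Hoeffding's inequality [14], the average in (5) falls more than $e^{-\gamma/2}$ below its mean with probability at most
$$\exp(-2Le^{-\gamma})<\exp(-e^{r+\ell})\le1/|\mathcal L|.$$
By the union bound, some realization of $\hat Q$ satisfies
$$d(\hat Q,Q')\ge\Pr[i(X;Y)>r+\ell+2\gamma]-2e^{-\gamma/2}$$
for every $Q'\in\mathcal L$. This realization is an output distribution of $W$. Take the supremum over $P$. $\blacksquare$

### D. All Inputs: Comparison to the Known Rate Conditions

*Proof of Corollary 2.1.* If $\underline H(\mathbf Z)>S(\mathbf W)$, then $c_n(\delta)-s_n(\epsilon)\to\infty$ for all $\delta$ and $\epsilon$.

Conversely, universality gives $s_n(\epsilon)\le c_n(\delta)+O(1)$. If either $c_n(\delta)/n$ or $s_n(\epsilon)/n$ converges, it follows that $\limsup_ns_n(\epsilon)/n\le\liminf_nc_n(\delta)/n$. Let $\delta$ and $\epsilon$ tend to zero, and use monotonicity in each. $\blacksquare$

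*Proof of Corollary 2.2.* Combining (2) and (3) gives
$$\delta\,\beta\big(c(\delta)+\ell+3\gamma\big)-6e^{-\gamma/2}\le\mathcal E^*\le\int_0^1\beta\big(c(t)-2\gamma\big)\,dt+4e^{-\gamma/2}.\tag{6}$$
Here $\ell_n=O(\log n)$, and we take $\gamma=n^{1/4}$.

Let $Q_*$ be the capacity-achieving output distribution, so that $D(W_x\|Q_*)\le C$ for every letter $x$. For any input $P$, Markov's inequality gives $\Pr[\log(Q_*^n(Y)/PW^n(Y))>u]\le e^{-u}$. Given $X$, the variable $\log(W^n(Y|X)/Q_*^n(Y))$ has mean at most $nC$ and variance at most $v'n$, for a constant $v'$. Hence, for $t>0$,
$$\beta_n(nC+t\sqrt n)\le4v'/t^2+e^{-t\sqrt n/2}.\tag{7}$$
An i.i.d. capacity-achieving input gives $\beta_n(nR)\to1$ for $R<C$. These two facts and (6) prove the first assertion. Also, (6) and (7) show that the stated condition is sufficient for universality.

If the condition fails, there are $\delta>0$ and $t<\infty$ such that $c_n(\delta)\le nC+t\sqrt n$ infinitely often. For an i.i.d. capacity-achieving input of positive variance, the central limit theorem gives $\liminf_n\beta_n(nC+(t+1)\sqrt n)>0$. By (6), $\mathcal E_n^*$ does not vanish. $\blacksquare$

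Corollary 2.1 shows that the two-step scheme is rate-optimal for every channel when the coin is stationary. Corollary 2.2 removes the rank assumption from the strong converse statement of [7] and, for positive dispersion, also decides the boundary case $\underline H(\mathbf Z)=C$.

### E. All Inputs: Classical-Quantum Channels

Let the $W_x$ be density matrices on a finite-dimensional space, with $2\le|\mathcal X|<\infty$, and let $d$ be half the trace norm. By Remark 4.1, only the profile remains to be evaluated. Memoryless channels of this kind are studied in [16]. Define
$$a(r)=\min_\sigma\max_x\operatorname{tr}(W_x-e^r\sigma)_+,$$
where $\sigma$ ranges over density matrices.

**Theorem 4.1.** For all real $r$ and all $\gamma>0$,
$$a(r+\ell+2\gamma)-3e^{-\gamma/2}\le\rho(r)\le a(r-\gamma)+3e^{-\gamma/5}.$$

*Proof.* The case $r<0$ follows from $1-e^t\le a(t)\le1$, so let $r\ge0$.

*Lower bound.* Keep $L$ and $\mathcal L$ from Section IV-C, and put $L'=e^{r+\ell+2\gamma}$ and $\theta=e^{-\gamma/2}$. By the minimax theorem, some $P$ satisfies $\mathbb E_P\operatorname{tr}(W_X-L'\sigma)_+\ge a(\log L')$ for every $\sigma$. Draw $\hat Q$ from this $P$ as before.

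Fix $\sigma\in\mathcal L$. Let $\Pi_k$ project onto the positive part of $W_{X_k}-L'\sigma$, and let $\xi_k$ be the trace of that part. Then $\operatorname{tr}\sigma\Pi_k\le1/L'$ and $\operatorname{tr}W_{X_k}\Pi_k\ge\xi_k$.

Put $G=\sum_k\Pi_k$ and $T=G(G+\theta I)^{-1}$. We have $0\le T\le I$ and $T\le G/\theta$. Since $t\mapsto t/(t+\theta)$ is operator monotone, also $T\ge\Pi_k/(1+\theta)$ for each $k$. Thus
$$d(\hat Q,\sigma)\ge\operatorname{tr}(\hat Q-\sigma)T\ge\frac1L\sum_k\xi_k-2\theta.$$
The same Hoeffding and union bounds finish the argument.

*Upper bound.* Let $L=e^{r-\gamma}$, $\theta=e^{-\gamma/5}$ and $t^2=\theta^3/L$. Fix an invertible density matrix $\sigma$, and put $a_\sigma=\max_x\operatorname{tr}(W_x-L\sigma)_+$.

On Hermitian matrices, let $\|\cdot\|_\sigma$ be the norm dual to $(\operatorname{tr}\sigma T^2)^{1/2}$. It is a Hilbert norm, and it dominates the trace norm. By duality,
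$$K_x:=\min_B\big\{\|W_x-B\|_1+t\|B\|_\sigma\big\}=\max\big\{\operatorname{tr}W_xT:\ \|T\|_\infty\le1,\ \operatorname{tr}\sigma T^2\le t^2\big\}\le1.$$
For such a $T$, let $\Pi$ be the spectral projection of $|T|$ onto $(\theta,\infty)$. Then $T\le\theta I+\Pi$ and $\operatorname{tr}\sigma\Pi\le t^2/\theta^2$. Hence
$$K_x\le\theta+a_\sigma+Lt^2/\theta^2=a_\sigma+2\theta.$$

Let $B_x$ attain the minimum, so that $\|W_x-B_x\|_1\le K_x$ and $\|B_x\|_\sigma\le1/t$. Draw $M=\lfloor e^r\rfloor$ independent letters from any input $P$. Apply the triangle inequality to the terms $W_x-B_x$, and compute the variance of the terms $B_x$ in the Hilbert norm. This gives
$$\mathbb E\,d\Big(PW,\frac1M\sum_mW_{X_m}\Big)\le\max_xK_x+\frac1{2t\sqrt M}\le a_\sigma+3\theta.$$
Take the infimum over invertible $\sigma$. $\blacksquare$

## V. Conclusion

For approximating all outputs of a channel, the coin matters through the lower tail of its entropy spectrum, and the channel matters through its resolvability. This holds for every coin and every channel, up to a bounded shift. When the error does not vanish, these two descriptions confine it to the range in (2), and both ends of that range occur. For a single prescribed input, separation fails, and (1) gives the answer instead.

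The converse for all inputs rests on the convexity of the set of output distributions. That convexity is lost for a multiple-access channel driven by independent coins, and we do not know whether separation holds there.
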